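\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\def\sumstar{\sideset{}{^*}\sum}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\uu}{\mathbf u}

\title[The variance of lattice points in sectors]{The variance of the number of lattice points in sectors: transition ranges and sharp cutoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lester, Waxman and Yesha estimated the variance of the number of lattice points in a smoothed, randomly placed sector of radius $R$ in three ranges of the open angle, separated by gaps around $R^{-1}$ and $R^{-2}$. We prove a single formula that is valid for every open angle. We then remove the smoothing. The formula persists for all angles $o(R^{-1/6})$, and there is a new regime in which the variance is asymptotic to a constant times $R$. Outside a set of radii of density zero the formula holds for arbitrarily slowly shrinking sectors, and some exceptional radii are unavoidable.
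\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
We count points of $\Z^2$ in a sector of radius $R\ge2$ and open angle $0<\omega\le\pi/2$ whose direction is random. Put
\[
\lambda=R^2\omega .
\]
The sector is described by an angular weight $f$ and a radial weight $g$, and we consider two cases.
\begin{itemize}
\item \emph{The smooth case}: $f$ is a real even Schwartz function, and $g$ is real, smooth and compactly supported in $(0,\infty)$.
\item \emph{The sharp case}: $f=1_{[-1/2,1/2]}$ and $g=1_{(0,1]}$.
\end{itemize}
Let $\theta_\alpha$ be the argument of $\alpha\ne0$, and let $\|\cdot\|$ be the norm of $L^2([0,2\pi],d\theta/2\pi)$. Set
\[
f_\omega(\theta)=\sum_{j\in\Z}f\Big(\frac{\theta+2\pi j}{\omega}\Big),\qquad
N(\theta)=\sum_{\alpha\in\Z^2\setminus\{0\}}g\Big(\frac{|\alpha|}{R}\Big)f_\omega(\theta_\alpha-\theta),\qquad
V(R,\omega)=\|N-\overline N\|^2,
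\]
where $\overline N$ is the mean of $N$. We write $e(x)=e^{2\pi ix}$ and $\widehat f(y)=\int f(t)e(-ty)\,dt$. The letter $A$ denotes an arbitrarily large constant, and implied constants may depend on $f,g,A$. The constants $\mu,c_1,\dots,c_4$ are listed in Appendix \ref{app}.

The variance $\operatorname{Var}(R,K)$ of Lester, Waxman and Yesha \cite{LWY} is $16V(R,\frac{\pi}{2K})$ in the smooth case, with $g(r)=W(r^2)$. Their main theorem states that for fixed $\eta,\varepsilon>0$,
\begin{equation}\label{eq:LWY}
V(R,\omega)=\begin{cases}
O(R^{-A}), & \omega>R^{-1+\eta},\\
\lambda\big(c_1\log\frac1{R\omega}+c_2+O(R^{1+\varepsilon}\omega)\big), & R^{-2+\eta}<\omega<R^{-1-\eta},\\
\lambda\big(c_1\log R+c_4+O(\lambda+R^{-1})\big), & \omega<R^{-2-\eta}.
\end{cases}
\end{equation}
The transitions $\omega\approx R^{-1}$ and $\omega\approx R^{-2}$ are left open there. Each is governed by a function of one variable. With $\sum^*$ denoting a sum over primitive $\delta\in\Z^2$, the first is
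\begin{equation}\label{eq:Adef}
\cA(u)=\sumstar_\delta\frac{H(u|\delta|)}{|\delta|^2},\qquad
H(x)=\frac x\pi\int_0^\infty\widehat f(sx)^2U(s)^2\,ds,\qquad
U(s)=\sum_{m\ge1}\frac{s}{m^2}\,g\Big(\frac sm\Big).
\end{equation}
With $\sigma_{-1}(n)=\sum_{d\mid n}1/d$, the second is
\begin{equation}\label{eq:Bdef}
\cB(\lambda)=\cP(\lambda)+c_1\log\lambda+c_3,\qquad
\cP(\lambda)=\frac{12}{\pi^2}\sum_{n\ge1}\sigma_{-1}(n)\,\varrho\Big(\frac n\lambda\Big)-\mu^2\lambda,
\end{equation}
where
\[
\varrho(t)=\int_0^\infty\!\!\int_0^\infty g(r)g(s)\,(f*f)\Big(\frac t{rs}\Big)\,dr\,ds .
\]

\begin{theorem}\label{thm:smooth}
In the smooth case, uniformly for $R\ge2$ and $0<\omega\le\pi/2$,
\[
V(R,\omega)=\lambda\Big(\cA(R\omega)+\cB(\lambda)+O\Big(\frac1R\Big)\Big).
\]
If $\lambda\ge1$, then $O(1/R)$ may be replaced by $O\big(R^{-1}\lambda^{-A}+R^{-1}\omega(1+R\omega)^{-A}\big)$.
\end{theorem}

We shall see that $\cA$ and $\cB$ decay rapidly at infinity, that $\cA(u)=c_1\log(1/u)+c_2+O(u)$ as $u\to0$, and that $c_4=c_2+c_3$. Thus Theorem \ref{thm:smooth} contains \eqref{eq:LWY}, with $\varepsilon=0$. At the local scale $\lambda\ll1$ it reads
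\[
V(R,\omega)=\lambda\big(c_1\log R+c_4+\cP(\lambda)+O(1/R)\big).
\]
The next theorem gives the same main term without any smoothing.

\begin{theorem}\label{thm:sharp}
In the sharp case, uniformly for large $R$ and $0<\omega\le R^{-1/6}$,
\[
V(R,\omega)=\lambda\big(\cA(R\omega)+\cB(\lambda)\big)\big(1+O(R^{-1/50}+R^{1/6}\omega)\big).
\]
In particular, if $R\omega\to\infty$ and $R^{1/6}\omega\to0$, then
\begin{equation}\label{eq:plateau}
V(R,\omega)\sim\kappa R,\qquad \kappa=\frac{6}{\pi^3}\,\zeta(\tfrac32)L(\tfrac32,\chi_{-4}).
\end{equation}
\end{theorem}

It is natural to ask whether \eqref{eq:plateau} holds whenever $R\omega\to\infty$ and $\omega\to0$. It does for most radii, but not for all. The only obstruction comes from the real numbers
\[
S_k(R)=\sum_{0<|\alpha|\le R}e^{4ik\theta_\alpha}\qquad(k\ge1).
\]

\begin{theorem}\label{thm:wide}
The following hold in the sharp case.
\begin{enumerate}
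\item Uniformly for $R\ge2$ and $R^{-1/2}\le\omega\le\pi/2$,
\[
V(R,\omega)=\kappa R+\frac1{8\pi^2}\sum_{1\le k\le R^{1/3}}\frac{\sin^2(2k\omega)}{k^2}S_k(R)^2+O(R\omega^{1/4}).
\]
\item Let $X$ be large and $T\ge1$. For all $R\in[X,2X]$ outside a set of measure $O(X/T)$, and simultaneously for all $R^{-1/2}\le\omega\le\pi/2$,
\[
V(R,\omega)=\kappa R\,\big(1+O(\omega^{1/4}+T\omega^{1/2})\big).
\]
\item There are sequences $R_j\to\infty$ and $\omega_j\to0$ such that $V(R_j,\omega_j)/R_j\to\infty$.
\end{enumerate}
\end{theorem}

Let $\omega_0(R)\to0$, however slowly. Theorems \ref{thm:sharp} and \ref{thm:wide}(2) show that $V\sim\lambda(\cA(R\omega)+\cB(\lambda))$ uniformly in $\omega\le\omega_0(R)$, as $R\to\infty$ in a set of density one.

We do not prove \eqref{eq:plateau} for \emph{every} large $R$ when $\omega=R^{-\sigma}$ with $0<\sigma\le1/6$, and we do not claim that $1/6$ is the limit of known methods. By part (1), such a result would give $S_1(R)\ll R^{1/2+\sigma}$, so the full range implies the analogue for $S_1$ of Hardy's conjecture in the circle problem. Conversely, the full range follows if $S_k(R)\ll_\varepsilon R^{1/2+\varepsilon}$ for $k\le R^{1/3}$. The exponent $1/6$ corresponds to Sierpi\'nski's exponent $2/3$. For progress beyond $2/3$ in the circle problem see \cite{Hu,CGZZ}.

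\subsection{Related results}
The closest work is \cite{LWY}. The observation that collinear pairs of dual lattice points produce the variance in the intermediate range is due to its authors, and $\cA$ is a rearrangement of the sum in \cite[Lemma 2.3]{LWY}. Our proofs do not use their results. Sectors in a fixed direction were treated by Waxman and Yesha \cite{WY}.

At the local scale, Marklof and Str\"ombergsson \cite{MS} found the limiting distribution of the count by means of expanding circles in the space of lattices, and we adopt this point of view. Moments are known to converge for Diophantine affine lattices \cite{EMV} and for Farey fractions \cite{BZ}. For $\Z^2$ itself the second moment grows like $\log R$, so the collinear pairs must be removed before equidistribution is applied. What is left is a count of integer matrices of given determinant. The spectral approach to such counts is classical, see \cite{DRS,EM} and, for recent work, \cite{GG}. The mean value that arises is the planar second moment formula going back to Schmidt \cite{Sch}.

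For sharp cutoffs, the use of the divergence theorem and of averages over rotations is familiar from the study of randomly rotated and translated polygons, as in \cite{BCT}. Here there is no average over translations, so different frequencies are not automatically orthogonal. The estimates for $S_k(R)$ in Section \ref{sec:wide} are versions of those of Cram\'er \cite{Cr} and Hardy \cite{Ha} for the circle problem.

\subsection{Initial manipulations}
We have $\overline N=\frac{\omega}{2\pi}\widehat f(0)\sum_\alpha g(|\alpha|/R)$. Hence
\begin{equation}\label{eq:mean}
\overline N=\mu\lambda+O(\omega R^{-A})\ \text{ (smooth case)},\qquad \overline N=\mu\lambda+O(\omega R)\ \text{ (sharp case)}.
\end{equation}
Let $a=\operatorname{diag}(\omega^{1/2},\omega^{-1/2})$ and let $k_\theta$ be the rotation by $-\theta$. Then
\begin{equation}\label{eq:siegel}
N(\theta)=\sum_{\alpha\ne0}\phi_\omega(\lambda^{-1/2}ak_\theta\alpha),\qquad
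\phi_\omega(x,y)=g(|x+i\omega y|)f_\omega(\arg(x+i\omega y)).
\end{equation}
Put $\phi_0(x,y)=g(x)f(y/x)$ for $x>0$, and $\phi_0(x,y)=0$ for $x\le0$. In the smooth case
\begin{equation}\label{eq:flat}
\phi_\omega=\phi_0+O(\omega^2)\quad\text{in every Schwartz seminorm}.
\end{equation}
Indeed, on the part of the supports where $\omega|y|\le x$ we have $x\asymp1$, $|x+i\omega y|=x+O(\omega^2y^2)$ and $\omega^{-1}\arg(x+i\omega y)=y/x+O(\omega^2|y|^3)$, with corresponding estimates for derivatives. The powers of $y$ are absorbed by the decay of $f$. On the rest of the supports, and in the terms $j\ne0$ of $f_\omega$, the argument of $f$ has size $\gg\omega^{-1}+|y|$.

Still in the smooth case, let
\[
\psi_\omega(p,q)=\iint\phi_\omega(x,y)e(xq-yp)\,dx\,dy,
\]
and define $\psi_0$ likewise. Then $\psi_\omega(0)=\mu$, and $\psi_\omega=\psi_0+O(\omega^2)$ in every Schwartz seminorm. A unimodular lattice is self-dual for the determinant pairing, so Poisson summation gives
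\begin{equation}\label{eq:dual}
N(\theta)-\mu\lambda=\lambda\sum_{\xi\in\Z^2\setminus\{0\}}\psi_\omega(\lambda^{1/2}ak_\theta\xi).
\end{equation}

\subsection{Discussion of the proof and organization of the paper}
Formulas \eqref{eq:siegel} and \eqref{eq:dual} have the same shape, with $\lambda$ replaced by $1/\lambda$. We square the first when $\lambda$ is small and the second when $\lambda$ is large. Collinear pairs are evaluated directly. All other pairs are handled by one equidistribution estimate, proved in Section \ref{sec:prep}. The main terms are studied in Section \ref{sec:main}. In Section \ref{sec:smooth} we compare the two expansions where both are valid, which identifies their terms and proves Theorem \ref{thm:smooth}.

Section \ref{sec:sharp} treats sharp cutoffs. For $\lambda$ up to a small power of $R$, positivity reduces the problem to smooth weights. For larger $\lambda$ we split the discrepancy into the contributions of the two straight edges and of the arc. The edges give the main term, and the arc is an error term unless the sector is wide. Wide sectors are the subject of Section \ref{sec:wide}.

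\section{Preparatory results}\label{sec:prep}

\subsection{Non-collinear pairs}
For a real $2\times2$ matrix $M$ let $|M|$ be the larger of the lengths of its columns. For a smooth function $\Psi$ of $M$ put
\[
\|\Psi\|_*=\sup_{|M|\ge1}\sum_{|j|\le4}|M|^{5+|j|}|\partial^j\Psi(M)|.
\]
For $t\neq0$ let $\varrho_\Psi(t)$ be the integral of $\Psi$ over $\{\det M=t\}$ against the measure $dM/d(\det M)$. Define
\[
\cO(\Psi)=\int_0^{2\pi}\sum_{\substack{M\in M_2(\Z)\\ \det M\ne0}}\Psi(ak_\theta M)\,\frac{d\theta}{2\pi},\qquad
\cM(\Psi)=\frac6{\pi^2}\sum_{n\ne0}\sigma_{-1}(|n|)\varrho_\Psi(n).
\]

\begin{lemma}\label{lem:equi}
We have $\cM(\Psi)\ll\|\Psi\|_*$ and $\cO(\Psi)=\cM(\Psi)+O(\omega^{1/2}\|\Psi\|_*)$.
\end{lemma}

\begin{proof}
Let $G=\mathrm{SL}_2(\R)$, $\Gamma=\mathrm{SL}_2(\Z)$, and $P(x)=\sum_{\det M\ne0}\Psi(xM)$ for $x\in G/\Gamma$. Every term has $|xM|\ge1$. A unimodular lattice with two independent vectors of length at most $T$ has $O(T^2)$ vectors of length at most $T$. So $O(T^4)$ terms have $|xM|\le T$, uniformly in $x$. It follows that $P$ and its Lie derivatives of order at most $4$, taken for the left action, are $O(\|\Psi\|_*)$ everywhere.

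The integer matrices of determinant $n$ form $|n|\sigma_{-1}(|n|)$ left $\Gamma$-orbits. The measure $dx/d(\det x)$ on $G$ gives $G/\Gamma$ volume $\pi^2/6$, and $\int_G\Psi(xM)=|n|^{-1}\varrho_\Psi(n)$ if $\det M=n$. By unfolding, the mean of $P$ is $\cM(\Psi)$. This proves the first claim, and also the second when $\omega\ge1/2$.

Assume $\omega<1/2$. The function
\[
\Theta(x)=\int_0^{2\pi}P(ak_\theta x)\,\frac{d\theta}{2\pi}-\cM(\Psi)
\]
is a function of mean zero on the modular surface, and we must bound its value at the point $i$. We use the spectral decomposition for $\Gamma$, see \cite[Chapters 7 and 11]{Iw} and \cite{Bo}. Write $\int\cdots dF$ for the sum over an orthonormal basis of Maass cusp forms $F$ together with the integral over the Eisenstein series $F=E(\cdot,\frac12+ir)$. Let $\frac14+r^2$ be the eigenvalue of $F$ under the Laplacian $\Delta$. The following facts are standard. For the cusp forms, $r$ is real and $|r|\ge1$. For $T\geq 1$ one has $\int_{|r|\le T}|F(i)|^2dF\ll T^2$. Finally $E(i,s)=2\zeta(s)L(s,\chi_{-4})/\zeta(2s)$, so that $F(i)\ll|r|$ for $|r|\le1$. The spectral expansion and the Cauchy--Schwarz inequality therefore give
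\begin{equation}\label{eq:sob}
|\Theta(i)|^2\ll\int\min(1,r^2)\,|\langle\Delta\Theta,F\rangle|^2\,dF .
\end{equation}

Each $F$ is the weight zero vector of a unitary principal series representation $\pi_r$. Let $Q$ be the image of $P$ under the Casimir operator, normalized to agree with $\Delta$ in weight zero. Let $q_n(F)$ be the coordinates of $Q$ in an orthonormal basis of $\pi_r$ consisting of vectors of weight $n\in 2\Z$. The Casimir operator commutes with translations, so $\langle\Delta\Theta,F\rangle=\sum_nq_n(F)m_n(r)$, where $m_n(r)$ is the matrix coefficient of $a$ between the weights $n$ and $0$. In the circle model of $\pi_r$,
\[
|m_n(r)|=\Big|\int_0^{2\pi}\ell(\theta)^{-1+2ir}e^{in\theta}\,\frac{d\theta}{2\pi}\Big|,\qquad \ell(\theta)^2=\omega\cos^2\theta+\omega^{-1}\sin^2\theta .
\]
The ranges $|\sin\theta|\le\omega$ and $|\sin\theta|\ge1/2$ contribute $O(\omega^{1/2})$ trivially. On the remaining intervals we integrate by parts, using $\ell^{-1+2ir}=(\ell^{2ir})'/(2ir\ell')$. There
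\[
\frac1{|\ell'|}=\frac{\omega^{1/2}}{1-\omega^2}\cdot\frac{(1+\omega^2\cot^2\theta)^{1/2}}{|\cos\theta|}
\]
has size and total variation $O(\omega^{1/2})$. Hence $m_n(r)\ll\omega^{1/2}(1+|n|)(1+|r|^{-1})$. By \eqref{eq:sob}, Cauchy--Schwarz in $n$, and Parseval's identity for $Q$ and its second derivative along rotations,
\[
|\Theta(i)|^2\ll\omega\int\sum_n(1+n^2)^2|q_n(F)|^2\,dF\ll\omega\|\Psi\|_*^2 .\qedhere
\]
\end{proof}

For a function $\phi$ on $\R^2$ and $s>0$, let $\Psi_{\phi,s}(M)=\phi(s^{-1/2}v)\phi(s^{-1/2}v')$, where $v,v'$ are the columns of $M$. If $\phi$ is a Schwartz function and $s$ is bounded above, then $\|\Psi_{\phi,s}\|_*\ll s^A$. So \eqref{eq:flat} and Lemma \ref{lem:equi} give, in the smooth case and for $s\ll1$,
\begin{equation}\label{eq:off}
\cO(\Psi_{\phi_\omega,s})=\cM(\Psi_{\phi_0,s})+O(\omega^{1/2}s^A),\qquad
\cO(\Psi_{\psi_\omega,s})=\cM(\Psi_{\psi_0,s})+O(\omega^{1/2}s^A).
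\end{equation}
In either case, the substitution $v=(r,ry)$, $v'=(r',r'y')$ shows that $\varrho_\Psi=\varrho$ for $\Psi=\Psi_{\phi_0,1}$. After rescaling,
\begin{equation}\label{eq:Mphi}
\cM(\Psi_{\phi_0,\lambda})=\lambda\cP(\lambda)+\mu^2\lambda^2 .
\end{equation}

\subsection{Sums over primitive directions}
For non-parallel $\delta,\delta'\in\Z^2$ we have
\begin{equation}\label{eq:spacing}
|\sin(\theta_\delta-\theta_{\delta'})|\ge\frac1{|\delta||\delta'|}.
\end{equation}

\begin{lemma}\label{lem:spacing}
Let $h(t)\ge0$ be a non-increasing function of $|\sin t|$, and let $B\ge1$. Then
\[
\Big\|\sumstar_{|\delta|\le B}h(\,\cdot-\theta_\delta)\Big\|\ll B^2\|h\|_{L^1}+B\|h\| .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:spacing}, the distinct values of $\theta_\delta$ modulo $\pi$ are $B^{-2}$-separated. Fix $\theta$. The terms with $\theta_\delta$ at distance more than $B^{-2}$ from $\theta+\pi\Z$ add up to $O(B^2\|h\|_{L^1})$, by monotonicity. There are $O(1)$ other terms. The square of their sum is $\ll\sum^*_{|\delta|\le B}h(\theta-\theta_\delta)^2$, whose mean is $O(B^2\|h\|^2)$.
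\end{proof}

\section{Evaluation of the main terms}\label{sec:main}

Put $\check g(r)=r^{-2}g(1/r)$ and $h_0=(\int g)^2=(\int\check g)^2$. For $v\in\{g,\check g\}$ let
\[
h_v(x)=\Big(x\sum_{m\ge1}v(mx)\Big)^2,\qquad \Sigma_v(X)=\sumstar_\delta\frac{h_v(|\delta|/X)}{|\delta|^2}.
\]
Note that $U(s)^2=h_{\check g}(1/s)$, and that $\Sigma_v(X)\ll1$ for $X\le1$.

\begin{lemma}\label{lem:sigma}
For $X\ge1$ we have $\Sigma_v(X)=\frac{12}\pi h_0\log X+c(v)+O(\mathcal R)$, where $\mathcal R=X^{-1}(\log2X)^{-2}$ in the smooth case and $\mathcal R=X^{-1/2}$ in the sharp case.
\end{lemma}

\begin{proof}
It is a well-known consequence of the prime number theorem (see \cite{HN}) that
\begin{equation}\label{eq:prim}
\sumstar_{|\delta|\le t}1=\frac6\pi t^2+O\Big(\frac{t}{\log^2(2+t)}\Big)\qquad(t>0).
\end{equation}
Hence $\sum^*_{|\delta|\le X}|\delta|^{-2}=\frac{12}\pi\log X+c_0+O(X^{-1}(\log 2X)^{-2})$ for a constant $c_0$. Put $h=h_v-h_01_{(0,1]}$. It remains to show that
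\[
\sumstar_\delta|\delta|^{-2}h(|\delta|/X)=\frac{12}\pi\int_0^\infty h(x)\frac{dx}x+O(\mathcal R).
\]
In the smooth case $h$ has bounded support and is smooth except for the jump at $1$. Poisson summation gives $h(x)\ll x^3$ and $h'(x)\ll x^2$, and the claim follows from \eqref{eq:prim} by partial summation.

In the sharp case $h_g(x)=x^2\lfloor1/x\rfloor^2$ and $h_{\check g}(x)=x^{-2}(\sum_{m\ge1/x}m^{-2})^2$. Thus $h(x)\ll\min(x,x^{-2})$, and $h$ has total variation $O(1)$ on each interval $[x,2x]$. The terms $|\delta|\le X^{1/2}$ and the corresponding part of the integral are $O(X^{-1/2})$. On a dyadic range $|\delta|\asymp B\ge X^{1/2}$, partial summation gives an error $O(1/B)$.
\end{proof}

\begin{lemma}\label{lem:A}
In the smooth case,
\[
\cA(u)=c_1\log\tfrac1u+c_2+O(u)\quad(u\le1),\qquad \cA(u)\ll u^{-A}\quad(u\ge1).
\]
In the sharp case,
\[
\cA(u)=c_1\log\tfrac1u+c_2+O(u^{1/2})\quad(u\le1),\qquad \cA(u)=\kappa u^{-1}+O(u^{-2})\quad(u\gg1),
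\]
and moreover $H(x)\ll1/x$ and $\cA(u)\gg\min(1,1/u)$.
\end{lemma}

\begin{proof}
By \eqref{eq:Adef}, $\cA(u)=\frac1\pi\int_0^\infty\widehat f(y)^2\,\Sigma_{\check g}(y/u)\,dy$. The function $\Sigma_{\check g}(X)-\frac{12}\pi h_0\log X-c(\check g)$ is integrable over $(0,\infty)$ in the smooth case, and is $O(X^{-1/2})$ there in the sharp case. This gives both formulas for $u\le1$. In the smooth case $U$ is bounded and vanishes near $0$, so $H(x)\ll x^{-A}$.

In the sharp case $\widehat f(y)=\sin(\pi y)/(\pi y)$ and $U(s)/s=\sum_{m\ge s}m^{-2}$, so
\begin{equation}\label{eq:Hsharp}
H(x)=\frac1{\pi^3x}\int_0^\infty\sin^2(\pi sx)\frac{U(s)^2}{s^2}\,ds .
\end{equation}
By Euler's identity $\sum_{m<n}m^{-1}n^{-2}=\zeta(3)$,
\[
\int_0^\infty\frac{U(s)^2}{s^2}\,ds=\sum_{m,n\ge1}\frac{\min(m,n)}{m^2n^2}=3\zeta(3).
\]
As $U(s)/s$ is bounded and monotone, we get $H(x)\ll1/x$ and $H(x)=\frac{3\zeta(3)}{2\pi^3x}+O(x^{-2})$. Now use $\sum^*|\delta|^{-3}=4\zeta(\frac32)L(\frac32,\chi_{-4})/\zeta(3)$. The lower bound follows since $\cA$ is positive and continuous.
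\end{proof}

\begin{lemma}\label{lem:B}
For $\lambda\ge1$ we have $\cB(\lambda)\ll\lambda^{-A}$ in the smooth case, and $\cB(\lambda)\ll\lambda^{-1}\log^2(2\lambda)$ in the sharp case.
\end{lemma}

\begin{proof}
With $\widetilde\varrho(s)=\int_0^\infty\varrho(t)t^{s-1}dt$, Mellin inversion gives
\[
\frac{12}{\pi^2}\sum_{n\ge1}\sigma_{-1}(n)\varrho\Big(\frac n\lambda\Big)=\frac1{2\pi i}\int_{(2)}\frac{12}{\pi^2}\zeta(s)\zeta(s+1)\widetilde\varrho(s)\lambda^s\,ds .
\]
Since $\widetilde\varrho(1)=\mu^2/2$, the residue at $s=1$ is $\mu^2\lambda$. Near $s=0$,
\[
\widetilde\varrho(s)=\frac{\varrho(0)}s-\int_0^\infty\varrho'(t)\log t\,dt+O(|s|),\qquad
\zeta(s)\zeta(s+1)=-\frac1{2s}-\frac{\gamma+\log2\pi}2+O(|s|),
\]
so the residue there is $-c_1\log\lambda-c_3$. Thus $\cB(\lambda)$ is the same integral over $\Re s=-1/2$.

In the smooth case $\varrho$ is an even Schwartz function. So $\widetilde\varrho$ decays rapidly in vertical strips, and its other poles are simple and lie at negative even integers, where $\zeta$ vanishes. We move the line to $\Re s=-A$. In the sharp case $\widetilde\varrho(s)=s^{-1}(s+1)^{-3}$. We move the line to $\Re s=-5/4$, where the integrand is $O(\lambda^{-5/4}|s|^{-3/2})$, and cross a triple pole at $s=-1$.
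\end{proof}

\section{The proof of Theorem \ref{thm:smooth}}\label{sec:smooth}

In this section the weights are smooth.

\begin{lemma}\label{lem:direct}
Fix $\Lambda\ge1$. For $\lambda\le\Lambda$ we have $V(R,\omega)=\lambda\big(c_1\log R+c_4+\cP(\lambda)+O_\Lambda(1/R)\big)$.
\end{lemma}

\begin{proof}
Expand $\|N\|^2$ as a sum over pairs of lattice points. The pairs on a common ray from the origin contribute
\begin{equation}\label{eq:ray}
\|f_\omega\|^2\sumstar_\delta\Big(\sum_{m\ge1}g\Big(\frac{m|\delta|}R\Big)\Big)^2=\|f_\omega\|^2R^2\,\Sigma_g(R).
\end{equation}
Since $\|f_\omega\|^2=\frac\omega{2\pi}\int f^2+O(\omega^A)$, Lemma \ref{lem:sigma} shows that this is $\lambda(c_1\log R+c_4+O(1/R))$. Pairs on opposite rays contribute $O(\omega^AR^2\log R)$. By \eqref{eq:siegel}, \eqref{eq:off} and \eqref{eq:Mphi}, the non-collinear pairs contribute
\[
\cO(\Psi_{\phi_\omega,\lambda})=\lambda\cP(\lambda)+\mu^2\lambda^2+O(\lambda/R),
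\]
because $\omega^{1/2}=\lambda^{1/2}/R$. Now subtract $\overline N^2$, using \eqref{eq:mean}.
\end{proof}

Put $\cB^*(\lambda)=\lambda\cM(\Psi_{\psi_0,1/\lambda})$. By Lemma \ref{lem:equi}, $\cB^*(\lambda)\ll\lambda^{-A}$ for $\lambda\ge1$.

\begin{lemma}\label{lem:dual}
For $\lambda\ge1$ we have
\[
V(R,\omega)=\lambda\Big(\cA(R\omega)+\cB^*(\lambda)+O\big(R^{-1}\lambda^{-A}+R^{-1}\omega(1+R\omega)^{-A}\big)\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:mean}, $V=\|N-\mu\lambda\|^2+O(\omega^2R^{-A})$. We square the real sum \eqref{eq:dual}. By \eqref{eq:off}, the non-collinear pairs give $\lambda\cB^*(\lambda)+O(R^{-1}\lambda^{-A})$. Put $T_\omega(v)=\sum_{m\ne0}\psi_\omega(mv)$, and define $T_0$ likewise. These functions are real and even. The collinear pairs give
\[
\frac{\lambda^2}2\sumstar_\delta I(R\omega|\delta|),\qquad I(x)=\frac1\pi\int_{-\pi/2}^{\pi/2}T_\omega\Big(x\cos\theta,\frac{x\sin\theta}\omega\Big)^2d\theta .
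\]
We claim that
\begin{equation}\label{eq:Ix}
I(x)=\frac\omega\pi\int_\R T_0(x,xt)^2\,dt+O\big(\omega^3x^{-3}(1+x)^{-A}\big).
\end{equation}
The functions $T_\omega(v)$, $T_0(v)$, $|v||\nabla T_0(v)|$ and $\omega^{-2}(T_\omega-T_0)(v)$ are all $O(|v|^{-1}(1+|v|)^{-A})$. Hence the range $|\sin\theta|>1/2$ on the left of \eqref{eq:Ix}, and the range $|t|>1/(2\omega)$ on the right, contribute $O((\omega/x)^2(1+x/\omega)^{-A})$, which is acceptable. In the remaining range put $t=\omega^{-1}\sin\theta$. Then $d\theta=\omega(1+O(\omega^2t^2))dt$. The argument of $T_\omega$ is $(x,xt)+O(x\omega^2t^2)$ and has length $\asymp x(1+|t|)$. The resulting error is
\[
\ll\omega^3x^{-2}\int_\R(1+x+x|t|)^{-A}\,dt,
\]
which proves \eqref{eq:Ix}.

Next, $\psi_0(p,q)=\int_0^\infty g(r)r\widehat f(rp)e(rq)\,dr$. Substituting $s=mr$ in the $m$th term of $T_0$ gives
\[
T_0(x,xt)=\int_\R U(|s|)\widehat f(sx)e(sxt)\,ds .
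\]
By Plancherel's theorem the main term of \eqref{eq:Ix} is $2\omega x^{-2}H(x)$. Summing over $\delta$, the collinear pairs give $\lambda\cA(R\omega)+O(\lambda R^{-1}\omega(1+R\omega)^{-A})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Fix $\lambda\ge1$ and let $R\to\infty$, so that $R\omega=\lambda/R\to0$. Comparing Lemmas \ref{lem:direct} and \ref{lem:dual} with the help of Lemma \ref{lem:A}, we find
\[
\cB^*(\lambda)=\cB(\lambda)+c_4-c_2-c_3 .
\]
Both $\cB^*$ and $\cB$ tend to $0$ at infinity. Therefore $c_4=c_2+c_3$, and $\cB^*=\cB$ on $[1,\infty)$. For $\lambda\ge1$ the theorem is now Lemma \ref{lem:dual}. For $\lambda\le1$ it is Lemma \ref{lem:direct}, since
\begin{equation}\label{eq:match}
\cA(R\omega)+\cB(\lambda)=c_1\log R+c_2+c_3+\cP(\lambda)+O(\lambda/R).\qedhere
\end{equation}
\end{proof}

\section{Sharp cutoffs}\label{sec:sharp}

From now on we are in the sharp case.

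\subsection{Very narrow sectors}

\begin{lemma}\label{lem:sharpdirect}
For $\lambda\le R^{1/10}$ we have $V(R,\omega)=\lambda\big(c_1\log R+c_4+\cP(\lambda)+O((1+\lambda)R^{-1/10})\big)$.
\end{lemma}

\begin{proof}
By \eqref{eq:ray} and Lemma \ref{lem:sigma}, the collinear pairs contribute $\lambda(c_1\log R+c_4+O(R^{-1/2}))$ to $\|N\|^2$. By \eqref{eq:mean}, $\overline N^2=\mu^2\lambda^2+O(\lambda^2/R)$.

Let $\varepsilon=R^{-1/5}$. The function $\phi_0$ is the indicator of a triangle with a vertex at the origin, and $\phi_\omega$ differs from it only within $O(\omega^2)$ of the boundary. Choose smooth functions $\phi^\pm$ with values in $[0,1]$ such that $\phi^-\le\phi_0\le\phi^+$ and $\phi^-\le\phi_\omega\le\phi^+$. We may take them to agree outside an $O(\varepsilon)$-neighbourhood of the boundary, and to have derivatives of order $j$ of size $O(\varepsilon^{-j})$. The contribution of the non-collinear pairs lies between the two numbers $\cO(\Psi_{\phi^\pm,\lambda})$. Since $\|\Psi_{\phi^\pm,\lambda}\|_*\ll\lambda^{5/2}\varepsilon^{-4}$, Lemma \ref{lem:equi} gives
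\[
\cO(\Psi_{\phi^\pm,\lambda})=\cM(\Psi_{\phi^\pm,\lambda})+O(\lambda^3R^{-1/5}).
\]
For $\Psi=\Psi_{\phi,1}$ we have, with the inner integral taken with respect to arc length,
\[
\varrho_\Psi(t)=\int_{\R^2}\frac{\phi(v)}{|v|}\Big(\int_{\{v':\,\det(v,v')=t\}}\phi\Big)dv .
\]
Replacing $\phi_0$ by $\phi^\pm$ changes this by $\ll\int(\phi^+-\phi^-)|v|^{-1}dv\ll\varepsilon^{1/2}$, and only for bounded $t$. Hence $\cM(\Psi_{\phi^\pm,\lambda})=\cM(\Psi_{\phi_0,\lambda})+O(\lambda^2\varepsilon^{1/2})$, and \eqref{eq:Mphi} finishes the proof.
\end{proof}

\subsection{Separating the edges from the arc}
Let $\uu_\theta=(\cos\theta,\sin\theta)$, and let $\Omega_r(\theta)$ be the sector of radius $r$ between the angles $\theta$ and $\theta+\omega$. Let $N_r(\theta)$ be the number of nonzero lattice points in it. After a translation of $\theta$ we may take $N=N_R$. For $\xi\ne0$ the divergence theorem gives
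\[
\int_{\Omega_r(\theta)}e(-\xi\cdot x)\,dx=E_{\xi,r}(\theta+\omega)-E_{\xi,r}(\theta)+C_{\xi,r}(\theta),
\]
where
\[
E_{\xi,r}(\theta)=\frac{i\,\xi\cdot\uu_{\theta+\pi/2}}{2\pi|\xi|^2}\int_0^re(-\rho\,\xi\cdot\uu_\theta)\,d\rho,\qquad
C_{\xi,r}(\theta)=\frac{ir}{2\pi|\xi|^2}\int_\theta^{\theta+\omega}(\xi\cdot\uu_\varphi)\,e(-r\,\xi\cdot\uu_\varphi)\,d\varphi .
\]
Put $Y=R^{20}$ and $\chi(\xi)=\exp(-\pi|\xi|^2/Y^2)$, and define
\[
\cE(\theta)=\sum_{\xi\in\Z^2\setminus\{0\}}\chi(\xi)E_{\xi,R}(\theta),\qquad D_\omega(\theta)=\cE(\theta+\omega)-\cE(\theta).
\]
The function $\cE$ does not depend on $\omega$.

For $1\le\ell\le R$ let $b_{\xi,\ell}(\theta)=|\xi|^{-1}\min(\ell,|\xi\cdot\uu_\theta|^{-1})$. Then $E_{\xi,R}\ll b_{\xi,R}$, and $E_{\xi,r}-E_{\xi,R}\ll b_{\xi,1}$ if $|r-R|\le1$. Also
\begin{equation}\label{eq:bnorm}
\|b_{\xi,\ell}\|_{L^1}\ll|\xi|^{-2}\log(2\ell|\xi|),\qquad \|b_{\xi,\ell}\|\ll\ell^{1/2}|\xi|^{-3/2}.
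\end{equation}
For $m\ge1$, Lemma \ref{lem:spacing} (with $\theta$ shifted by $\pi/2$) shows that the sum of $b_{m\delta,\ell}$ over primitive $B\le|\delta|<2B$ has norm $\ll m^{-2}\log(2\ell mB)+m^{-3/2}(\ell/B)^{1/2}$. Summing over $m$ and dyadic $B$, we get for $Z\gg1$ that
\begin{equation}\label{eq:tail}
\Big\|\sumstar_{|\delta|>Z}\sum_{m\ge1}\chi(m\delta)\,b_{m\delta,\ell}\Big\|\ll\log^2R+(\ell/Z)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:arc}
For $0<\omega\le\pi/2$ we have $\|N-\overline N-D_\omega\|\ll R^{2/3}\omega+(R\omega)^{1/2}+\log^2R$.
\end{lemma}

\begin{proof}
Let $\eta=R^{-1/3}$. Let $I$ be $[R-\eta,R]$ or $[R,R+\eta]$, and let $N_I$ be the average of $N_r$ over $r\in I$. The function $N$ lies between the two functions $N_I$, and $D_\omega$ has mean zero. So it suffices to prove the stated bound for $\|N_I-\frac12\lambda-D_\omega\|$.

Convolve the indicator of $\Omega_r(\theta)$ with $Y^2\exp(-\pi Y^2|x|^2)$. This changes its sum over $\Z^2$ by $O(1)$, unless a nonzero lattice point lies within $Y^{-1/2}$ of the boundary. That happens for a proportion $O(R^2Y^{-1/2}/\eta)$ of the pairs $(r,\theta)$, and then the change is $O(R^2)$. Thus the change has mean square $O(1)$. Apply Poisson summation and average over $r\in I$. The zero frequency gives $\frac12\lambda+O(R\eta\omega)$. By \eqref{eq:tail} with $\ell=1$, the edge terms give $D_\omega$ up to an error of norm $O(\log^2R)$. It remains to bound the norm of $\sum_\xi|C_\xi|$, where $C_\xi$ is the average of $C_{\xi,r}$ over $I$.

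For $r\in I$ and $j=0,1$, the trivial bound and the first and second derivative tests give
\[
\int_\theta^{\theta+\omega}\cos^j(\varphi-\theta_\xi)\,e(-r\,\xi\cdot\uu_\varphi)\,d\varphi\ll J_{R|\xi|}(\theta-\theta_\xi),\qquad
J_L(t)=\frac{1_{|\sin t|\le2\omega}}{L^{1/2}}+\min\Big(\omega,\frac1{L|\sin t|}\Big).
\]
Use the case $j=1$ directly, and the case $j=0$ after an integration by parts in $r$. This yields
\[
C_\xi(\theta)\ll\frac{R}{|\xi|(1+\eta|\xi|)}J_{R|\xi|}(\theta-\theta_\xi).
\]
We have $\|J_L\|_{L^1}\ll\omega L^{-1/2}+L^{-1}\log2L$ and $\|J_L\|^2\ll\omega/L$. By Lemma \ref{lem:spacing}, the sum of $|C_{m\delta}|$ over primitive $B\le|\delta|<2B$ has norm
\[
\ll\frac1{1+\eta B}\Big(\frac{\omega(RB)^{1/2}}{m^{3/2}}+\frac{\log(2RmB)}{m^2}+\frac{(R\omega/B)^{1/2}}{m^{3/2}}\Big).
\]
The sum over $m\ge1$ and dyadic $B$ is $O(\omega(R/\eta)^{1/2}+\log^2R+(R\omega)^{1/2})$.
\end{proof}

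\subsection{The contribution of the edges}

\begin{lemma}\label{lem:edge}
For $\lambda\ge1$ we have $\|D_\omega\|=(\lambda\cA(R\omega))^{1/2}+O(\lambda^{1/4}+\log^2R)$.
\end{lemma}

\begin{proof}
Let $Z=(4\omega)^{-1/2}$, so that $Z\le R$ and $R/Z\asymp\lambda^{1/2}$. Write $\xi=m\delta$ with $m\ne0$, where $\delta$ runs over primitive vectors up to sign. By \eqref{eq:tail}, the terms of $\cE$ with $|\delta|>Z$ have norm $O(\lambda^{1/4}+\log^2R)$. Since $H(x)\ll1/x$, the terms of $\lambda\cA(R\omega)$ with $|\delta|>Z$ add up to $O(R/Z)$. We may therefore discard both, and assume $Z\ge1$, that is, $\omega\le1/4$. In the remaining terms we replace $\chi$ by $1$. By \eqref{eq:bnorm} and $1-\chi(\xi)\ll(|\xi|/Y)^{1/4}$, this costs $O(R^{1/2}Z^2Y^{-1/4})=O(1)$.

Put $L=R|\delta|$, $t=\theta-\theta_\delta+\pi/2$ and $\beta(x)=\frac12\{x\}(1-\{x\})$. Summing the Fourier series of the sawtooth function, we get for almost all $\theta$
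\[
\sum_{m\ne0}E_{m\delta,R}(\theta)=\frac{\cos t}{|\delta|}\int_0^R\Big(\frac12-\{\rho|\delta|\sin t\}\Big)d\rho=\frac{G_L(t)}{|\delta|^2},\qquad G_L(t)=\beta(L\sin t)\cot t .
\]
The function $G_L$ has period $\pi$, and $G_L(t)\ll\min(L,1/|\sin t|)$. We must estimate the norm of the sum of the functions $D_{\omega,\delta}(\theta)=|\delta|^{-2}(G_L(t+\omega)-G_L(t))$ over $|\delta|\le Z$, with $\delta$ taken up to sign.

\emph{Cross terms.} Let $\delta'\ne\pm\delta$ and $\tau=\theta_\delta-\theta_{\delta'}$. By \eqref{eq:spacing}, $|\sin\tau|\ge4\omega$, so $|\sin(\tau\pm\omega)|\gg|\sin\tau|$. Since $|\sin t|+|\sin(t+\tau)|\ge|\sin\tau|$ for all $t$ and $\tau$, we obtain
\[
\langle D_{\omega,\delta},D_{\omega,\delta'}\rangle\ll\frac{\log R}{|\delta|^2|\delta'|^2|\sin\tau|}.
\]
We may assume $|\delta|\le|\delta'|$. By \eqref{eq:spacing}, the sum of $1/|\sin\tau|$ over $B\le|\delta'|<2B$ is $O(B^2\log2B)$. Summing over dyadic $B\le Z$ and then over $\delta$, the cross terms total $O(\log^4R)$.

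\emph{Diagonal terms.} We compare $G_L$ with $G^0_L(t)=\beta(Lt)/t$. The function $\beta$ is bounded and Lipschitz, with $\beta(0)=0$. So for $|t|\le2$ the difference $G_L-G_L^0$ is $O(\min(Lt^2,1/|t|))$, and
\[
\int_{|t|\le2\omega^{1/3}}|G_L-G_L^0|^2\,dt\ll L\omega^{2/3}.
\]
For $\omega^{1/3}<|t|\le\pi/2$ we have $G_L(t+\omega)-G_L(t)\ll\min(1,L\omega)/|t|$, because $G_L'\ll L/|\sin t|$ almost everywhere. The same bound holds for $G_L^0$ whenever $|t|>\omega^{1/3}$. The square of this bound has integral $O(L\omega^{2/3})$ over that range. Hence
\begin{equation}\label{eq:GG}
\|G_L(\cdot+\omega)-G_L\|_{L^2[-\pi/2,\pi/2]}=\|G^0_L(\cdot+\omega)-G^0_L\|_{L^2(\R)}+O(L^{1/2}\omega^{1/3}).
\end{equation}
In $L^2(\R)$ we have
\[
\frac{\beta(x)}x=\sum_{m\ge1}\frac1{\pi m}\int_0^1\sin(2\pi m\rho x)\,d\rho=\frac1\pi\int_0^\infty\sin(2\pi sx)\frac{U(s)}s\,ds .
\]
By Plancherel's theorem and \eqref{eq:Hsharp}, the square of the norm on the right of \eqref{eq:GG} is $2\pi L^2\omega H(L\omega)$. Therefore
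\[
\|D_{\omega,\delta}\|=\big(2\lambda|\delta|^{-2}H(R\omega|\delta|)\big)^{1/2}+O(R^{1/2}\omega^{1/3}|\delta|^{-3/2}).
\]
The error terms have $\ell^2$-norm $O(R^{1/2}\omega^{1/3})=O(\lambda^{1/4})$. Summing the squares over $\delta$ up to sign completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Suppose first that $\lambda\ge R^{2/25}$. Lemmas \ref{lem:arc} and \ref{lem:edge} give
\begin{equation}\label{eq:sd}
V(R,\omega)^{1/2}=(\lambda\cA(R\omega))^{1/2}+O(\lambda^{1/4}+R^{2/3}\omega).
\end{equation}
By Lemmas \ref{lem:A} and \ref{lem:B}, $\lambda\cA(R\omega)\gg\min(\lambda,R)$ and $\lambda\cB(\lambda)\ll\log^2R$. The relative error in \eqref{eq:sd} is thus $O(\lambda^{-1/4}+\omega^{1/4}+R^{1/6}\omega)$. This proves the main formula in this range, and \eqref{eq:plateau} follows from Lemma \ref{lem:A}.

Now take $\lambda=R^{2/25}$ and let $R\to\infty$. By \eqref{eq:sd} and Lemma \ref{lem:A}, $V/\lambda=c_1\log(R/\lambda)+c_2+o(1)$. By Lemmas \ref{lem:sharpdirect} and \ref{lem:B}, $V/\lambda=c_1\log(R/\lambda)+c_4-c_3+o(1)$. So $c_4=c_2+c_3$ in the sharp case too.

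Finally let $\lambda\le R^{2/25}$. By Lemma \ref{lem:A}, \eqref{eq:match} holds with the error $O((\lambda/R)^{1/2})$. Lemma \ref{lem:sharpdirect} then gives $V/\lambda=\cA(R\omega)+\cB(\lambda)+O(R^{-1/50})$. The main term is $\gg\log R$. For $\lambda\le1$ this holds because $\cP(\lambda)\ll1$, and for $\lambda\ge1$ because $\cB(\lambda)\ll1$.
\end{proof}

\section{Wide sectors}\label{sec:wide}

The $n$th Fourier coefficient of $N$, for $n\neq0$, is $(e^{in\omega}-1)(2\pi in)^{-1}\sum_{0<|\alpha|\le R}e^{-in\theta_\alpha}$. It vanishes unless $4\mid n$. Hence
\begin{equation}\label{eq:parseval}
V(R,\omega)=\frac1{8\pi^2}\sum_{k\ge1}\frac{\sin^2(2k\omega)}{k^2}S_k(R)^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:wide}, part (1)]
The nonzero Fourier modes of $N-D_\omega$ have coefficients $(e^{in\omega}-1)z_n$, with $z_n$ independent of $\omega$. For $\omega\le R^{-1/3}$, Lemma \ref{lem:arc} gives $\sum_n|e^{in\omega}-1|^2|z_n|^2\ll R^{2/3}$. Averaging over these $\omega$ we obtain
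\[
\sum_{|n|>4R^{1/3}}|z_n|^2\ll R^{2/3}.
\]
So, for every $\omega$, the projections of $N$ and $D_\omega$ to the frequencies $|n|>4R^{1/3}$ differ by $O(R^{1/3})$ in norm. By \eqref{eq:bnorm}, $\|\cE\|_{L^1}\ll\log^2R$. Hence the projection of $D_\omega$ to the other frequencies has norm $O(R^{1/6}\log^2R)$. It follows that the part $k>R^{1/3}$ of \eqref{eq:parseval} equals $(\|D_\omega\|+O(R^{1/3}))^2$. For $\omega\ge R^{-1/2}$ this is $\kappa R+O(R\omega^{1/4})$, by Lemmas \ref{lem:edge} and \ref{lem:A}.
\end{proof}

For the other two parts we need a formula of Voronoi type. Put $r_k(n)=\sum_{|\xi|^2=n}e^{4ik\theta_\xi}$, which is real and satisfies $|r_k(n)|\le r_0(n)$.

\begin{lemma}\label{lem:voronoi}
Let $X$ be large, $1\le k\le(2X)^{1/3}$ and $M\ge1$. For $R\in[X,2X]$ write
\[
\frac{S_k(R)}{R^{1/2}}=\frac1\pi\sum_{n\le M}\frac{r_k(n)}{n^{3/4}}\sin\Big(2\pi R\sqrt n-\frac\pi4\Big)+\mathcal R(R).
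\]
If $M\le X$, then $\frac1X\int_X^{2X}\mathcal R(R)^2\,dR\ll M^{-1/3}+X^{-1/4}$.
\end{lemma}

\begin{proof}
Let $\nu=4k$. The Fourier transform of $1_{|x|\le R}\,e^{i\nu\theta_x}$ vanishes at $0$, and at $\xi\ne0$ it equals
\[
\frac{e^{i\nu\theta_\xi}}{2\pi|\xi|^2}\int_0^z\mathcal J_\nu(t)\,t\,dt,\qquad z=2\pi R|\xi|,
\]
where $\mathcal J_\nu$ is the Bessel function of the first kind. By Bessel's equation the integral is $-z\mathcal J_\nu'(z)+\nu^2\int_0^z\mathcal J_\nu(t)\,dt/t$. We use $\int_0^\infty\mathcal J_\nu(t)\,dt/t=1/\nu$, the relation $2\mathcal J_\nu'=\mathcal J_{\nu-1}-\mathcal J_{\nu+1}$, and Hankel's formula \cite[\S10.17]{DLMF}
\[
\mathcal J_l(z)=\Big(\frac2{\pi z}\Big)^{1/2}\cos\Big(z-\frac{\pi l}2-\frac\pi4\Big)+O(l^2z^{-3/2})\qquad(l\ge1,\ z\ge l^2).
\]
They show that the integral is $(2z/\pi)^{1/2}\sin(z-\frac\pi4)+O(\nu)$.

Now convolve with the Gaussian used in Lemma \ref{lem:arc}, taking $Y=X^{20}$. This changes the sum over $\Z^2$ by $O(1)$, unless $R$ is within $Y^{-1/2}$ of some $\sqrt n$, in which case the change is $O(X^2)$. So the change has mean square $O(1)$. Poisson summation gives
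\[
S_k(R)=\frac{R^{1/2}}\pi\sum_{n\ge1}\frac{r_k(n)}{n^{3/4}}e^{-\pi n/Y^2}\sin\Big(2\pi R\sqrt n-\frac\pi4\Big)
\]
up to an error with mean square $O(X^{2/3}\log^2X)$. For $n\le M$ the exponential factor may be dropped. The Montgomery--Vaughan mean value theorem \cite{MV} gives
\[
\int_X^{2X}\Big|\sum_na_ne(R\sqrt n)\Big|^2dR\ll\sum_n|a_n|^2(X+\sqrt n).
\]
We apply it to the terms $n>M$ and use $\sum_{n\le x}r_0(n)^2\ll x\log2x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wide}, part (2)]
Lemma \ref{lem:voronoi} with $M=1$ gives $\int_X^{2X}S_k(R)^2dR\ll X^2$ for $k\le(2X)^{1/3}$. By Markov's inequality,
\[
\sum_{k\le(2X)^{1/3}}k^{-3/2}S_k(R)^2\le TX
\]
outside a set of measure $O(X/T)$. Since $\sin^2(2k\omega)\le(2k\omega)^{1/2}$, the claim follows from part (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wide}, part (3)]
Let $\mathcal S$ be a finite set of primes. Choose signs $\epsilon_p$ with $\epsilon_pr_1(p)\ge0$, and put
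\[
\Pi(R)=\prod_{p\in\mathcal S}\Big(1+\epsilon_p\sin\Big(2\pi R\sqrt p-\frac\pi4\Big)\Big)\ge0 .
\]
The square roots of the squarefree positive integers are linearly independent over $\mathbb Q$. So $\Pi$ has mean $1$, and the mean of $\Pi(R)\sin(2\pi R\sqrt n-\frac\pi4)$ is $\epsilon_n/2$ for $n\in\mathcal S$ and $0$ otherwise. Apply Lemma \ref{lem:voronoi}, and let $X\to\infty$ and then $M\to\infty$. This gives
\[
\limsup_{R\to\infty}\frac{S_1(R)}{R^{1/2}}\ge\lim_{X\to\infty}\frac1X\int_X^{2X}\frac{S_1(R)}{R^{1/2}}\Pi(R)\,dR=\frac1{2\pi}\sum_{p\in\mathcal S}\frac{|r_1(p)|}{p^{3/4}}.
\]
If $p=|\xi|^2$ is odd, then $r_1(p)=8\cos4\theta_\xi$. The angles of the Gaussian primes are equidistributed \cite{He}, so the right-hand side is unbounded as $\mathcal S$ varies. Hence there are $R_j\to\infty$ with $T_j=S_1(R_j)/R_j^{1/2}\to\infty$. Take $\omega_j=T_j^{-1/2}$. The term $k=1$ of \eqref{eq:parseval} shows that $V(R_j,\omega_j)\gg T_jR_j$.
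\end{proof}

\appendix

\section{Constants}\label{app}

Let $\gamma$ be Euler's constant, and let $h_0$ and $h_v$ be as in Section \ref{sec:main}. Put
\[
c_0=\lim_{X\to\infty}\Big(\sumstar_{|\delta|\le X}\frac1{|\delta|^2}-\frac{12}\pi\log X\Big),\qquad
c(v)=c_0h_0+\frac{12}\pi\int_0^\infty\big(h_v(x)-h_01_{(0,1]}(x)\big)\frac{dx}x .
\]
The constants in the text are
\begin{align*}
\mu&=\widehat f(0)\int_0^\infty g(r)r\,dr,\\
c_1&=\frac6{\pi^2}\varrho(0)=\frac6{\pi^2}h_0\int_\R f(t)^2\,dt,\\
c_2&=\frac1\pi\int_0^\infty\widehat f(y)^2\Big(\frac{12}\pi h_0\log y+c(\check g)\Big)dy,\\
c_3&=\frac6{\pi^2}\Big((\gamma+\log2\pi)\varrho(0)-\int_0^\infty\varrho'(t)\log t\,dt\Big),\\
c_4&=\frac{c(g)}{2\pi}\int_\R f(t)^2\,dt .
\end{align*}
In the sharp case $\mu=\frac12$, $c_1=\frac6{\pi^2}$ and $c_3=\frac6{\pi^2}(\gamma+\log2\pi-3)$. Also $\varrho(t)=1-t+t\log t-\frac t2\log^2t$ for $0<t\le1$, and $\varrho(t)=0$ for $t\ge1$.

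\end{document}
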